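\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\m}{\mathfrak m}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\erf}{\operatorname{erf}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\wick}[1]{\,{:}#1{:}\,}

\begin{document}
\title{The sharp range of the central limit theorem\\ for infinite coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joye and Merkli proved that a coherent state of $N^d$ randomly phased modes converges in distribution, on each fixed Weyl operator, to a random state driven by white noise. We find the largest cubes on which the convergence is uniform over all observables of norm at most one. Their side must be $o(N^{2/3})$ if the third Fourier coefficient of the phase distribution vanishes, and $o(N^{1/2})$ otherwise. This condition is sufficient under a H\"older assumption on the mode density, whose exponent is optimal.

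We also obtain the exact asymptotics of the trace distance between the phase averaged states, through the whole transition and for every centered phase distribution. The profile is the distance between two displaced thermal states. For uniform phases it is an explicit error function.
\end{abstract}

\section{Introduction}

A radiation field made of many coherent modes with independent phases is commonly replaced by a Gaussian one. Joye and Merkli \cite{JM,JM2} justified this replacement. They populate a grid of $N^d$ momenta according to a density $\rho(k)$ and draw the phases from a measure $\mu$ with $\widehat\mu(1)=0$. Their limit theorem \cite[Theorem 2.4]{JM} says that the resulting expectation functional $E_{N,\omega}(f)$ converges in distribution, for each test function $f$, to a functional $E_\omega(f)$ built from white noise.

The approximation cannot hold throughout space. Up to a phase, the classical field of the $N^d$ modes is periodic with a period $L$ proportional to $N$, while the limit field is not periodic. The purpose of this paper is to determine how large a region an observer needs in order to tell the two apart, if every quantum measurement in the region is allowed. The answer is much smaller than $L$.

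Questions of this type have a long history in probability, see for instance Diaconis and Freedman \cite{DF}. The closest quantum results known to us concern the central limit theorem of Cushen and Hudson \cite{CH}. Trace norm rates for it were found by Becker, Datta, Lami and Rouz\'e \cite{BDLR}, and the optimal rate by Beigi and Mehrabi \cite{BM} and by Beigi, Goodarzi and Mehrabi \cite{BGM}. These works treat identical summands and a fixed number of modes. Here the summands all differ, and the threshold is caused by the growth of the number of observed modes.

\medskip
{\bf Outline of main results.} We observe the field in a cube of side $\ell$ centered at the origin. Put $\gamma=1/2$ if $\widehat\mu(3)\ne0$ and $\gamma=2/3$ if $\widehat\mu(3)=0$.

\medskip
{\bf (A) Range of convergence.} If $\rho$ is H\"older of order $\gamma d$, then the convergence in distribution is uniform over the unit ball of local observables {\em if and only if} $\ell=o(L^\gamma)$. Necessity holds for every continuous $\rho$, and no smaller H\"older exponent gives sufficiency. This is Theorem \ref{range}. No choice of $\mu$ improves on $2/3$, because a centered variable of modulus one always has a nonzero fourth cumulant.

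\medskip
{\bf (B) The transition.} Theorem \ref{profile} gives the trace distance between the averaged local states $\varrho_N$ and $\sigma_\infty$ up to a factor $1+o(1)$. For uniform phases and $\rho\in C^d$ it reads
\begin{equation}\label{uniform}
\tfrac12\|\varrho_N-\sigma_\infty\|_1=(1+o(1))\erf\Big(c_\rho\frac{\ell^{3d/2}}{L^d}\Big),\qquad
c_\rho^2=\frac1{32(3\pi)^d}\int\Big(\frac{(2\pi)^d\rho(k)}{1+(2\pi)^d\rho(k)}\Big)^2dk,
\end{equation}
as $\ell,L\to\infty$ at arbitrary relative speeds.

\medskip
{\bf (C) Method.} The cube resolves momenta only to within $1/\ell$. It therefore sees about $\ell^d$ groups of $(L/\ell)^d$ modes each. The deviations of the groups from Gaussianity add in quadrature, which produces the exponent $\gamma$. We make this precise with a block diagonal operator bound and an Edgeworth expansion in the quantum $\chi^2$ norm of \cite{TKRWV}.

The leading correction is itself asymptotically a Gaussian quantum field, by a contraction argument of the kind introduced by Nualart and Peccati \cite{NP}. The passage from its moments to trace norms is in the spirit of quantum local asymptotic normality \cite{GK}. It adapts ideas used by Junge \cite{Ju} and by Fujiwara and Yamagata \cite{FY}, namely compatibility with the modular group and identification of a limit observable through the commutant.

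\section{Setup and main results}

\subsection{Random phase states in a cube}

Let $\rho\ge0$ be continuous on $\R^d$, supported in $[-R,R]^d$ and not identically zero. Let the phases $\theta_j$ be independent with law $\mu$, write $\widehat\mu(n)=\int e^{-in\theta}d\mu(\theta)$, and assume $\widehat\mu(1)=0$. A common rotation of the phases is a gauge transformation and changes none of the distances below. So we may assume $\widehat\mu(2)\ge0$, and we put $b_1=1+\widehat\mu(2)$, $b_2=1-\widehat\mu(2)$. For $j\in\Z^d$ set
\[
h=\frac{2R}N,\qquad L=\frac{2\pi}h,\qquad k_j=hj-(R,\dots,R),\qquad \lambda(k)=(2\pi)^d\rho(k),\qquad\lambda_j=\lambda(k_j),
\]
and let $J=\{j:\lambda_j>0\}$. The states of \cite{JM} assign to the Weyl operator $W(f)=e^{i(a^*(f)+a(f))/\sqrt2}$ the values
\[
E_{N,\omega}(f)=e^{-\|f\|^2/4}\exp\Big(i\Re\sum_{j\in J}e^{-i\theta_j}\sqrt{2h^d\rho(k_j)}\,\widehat f(k_j)\Big),\qquad
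E_\omega(f)=e^{-\|f\|^2/4}e^{i\Re\chi_\omega(f)}.
\]
Here $\widehat f(k)=\int e^{-ikx}f(x)dx$, and $\Re\chi_\omega$ is a real linear centered Gaussian process with variance $\int\rho\,(|\widehat f|^2+\Re\{\widehat\mu(2)\widehat f^{\,2}\})dk$.

Let $\Lambda=[-\ell/2,\ell/2]^d$ with $\ell\ge1$, and let $\mathfrak A_\ell$ be the algebra of bounded operators on the Fock space over $L^2(\Lambda)$. Write $|X\rangle=e^{a^*(X)-a(X)}\Omega$ for a coherent vector and $e_k(x)=e^{ikx}$ for a plane wave in $L^2(\Lambda)$. On $L^2(\Lambda)$, the functional $E_{N,\omega}$ is that of the vector $|X_N\rangle$, where
\[
X_N=\sum_{j\in J}e^{i\theta_j}v_j,\qquad v_j=\sqrt{h^d\rho(k_j)}\,e_{k_j}.
\]
The plane waves belong to the real Hilbert space $\mathfrak h=\{f:f(-x)=\overline{f(x)}\}$, whose complexification is $L^2(\Lambda)$. Given a positive trace class operator $K$ on $\mathfrak h$, take independent centered Gaussian vectors $X^1,X^2\in\mathfrak h$ with covariance $K$, and put
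\[
X[K]=\sqrt{b_1/2}\,X^1+i\sqrt{b_2/2}\,X^2,\qquad \sigma[K]=\E\proj{X[K]}.
\]
We use the covariances $K_N=\sum_j\proj{v_j}$ and $K_\infty=\int\rho(k)\proj{e_k}\,dk$. Comparing variances shows that on $L^2(\Lambda)$, the functional $E_\omega$ is realized by the vector $|X[K_\infty]\rangle$. Thus $E_{N,\omega}(T)$ and $E_\omega(T)$ are defined for all $T\in\mathfrak A_\ell$. Finally let
\[
\varrho_N=\E\proj{X_N},\qquad\sigma_\infty=\sigma[K_\infty],\qquad\sigma_N=\sigma[K_N].
\]
The first two are the local density matrices of the phase averaged states $\av{E_N}$ and $\av E$ of \cite{JM}. The third is the Gaussian state with the covariance of $\varrho_N$. Shrinking the cube amounts to a partial trace, so their trace distances are nondecreasing in $\ell$.

\subsection{Range of convergence}

We measure uniform convergence in distribution by
\[
D_N(\ell)=\sup_{T,F}\big|\E F(E_{N,\omega}(T))-\E F(E_\omega(T))\big|,
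\]
where $T\in\mathfrak A_\ell$, $\|T\|\le1$, and $F:\C\to\R$ is $1$-Lipschitz. The choice $F=\Re$ gives $D_N(\ell)\ge\|\varrho_N-\sigma_\infty\|_1$. Set
\[
p=\begin{cases}3,&\widehat\mu(3)\ne0,\\4,&\widehat\mu(3)=0,\end{cases}\qquad\gamma=\frac{p-2}{p-1}.
\]
Then $p$ is the first order above two at which $e^{i\theta}$ and $e^{-i\theta}$ have a nonzero joint cumulant. Indeed, the third cumulants are $\widehat\mu(\pm3)$ and $0$, and the cumulant of two copies of each variable is $-1-\widehat\mu(2)^2$.

For $s=m+s'$ with $m\ge0$ an integer and $0<s'\le1$, we write $\rho\in C^s$ if $\rho$ has derivatives of order $m$ that are H\"older with exponent $s'$.

\begin{thm}[Range of convergence]\label{range}
Let $\ell=\ell_N\ge1$ and $N\to\infty$.

{\rm\bf(1)} If $D_N(\ell)\to0$, or merely $\|\varrho_N-\sigma_\infty\|_1\to0$, then $\ell=o(L^\gamma)$.

{\rm\bf(2)} If $\rho\in C^{\gamma d}$ and $\ell=o(L^\gamma)$, then $D_N(\ell)\to0$. For fixed $\ell$, continuity of $\rho$ suffices.

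{\rm\bf(3)} For each $0<s<\gamma d$ there are $\rho\in C^s$ and $0<\gamma'<\gamma$ such that $\limsup\|\varrho_N-\sigma_\infty\|_1=2$ when $\ell=L^{\gamma'}$.
\end{thm}

With $\ell$ and $T=W(f)$ fixed, part (2) gives the convergence in \cite[Theorem 2.4]{JM} for compactly supported $f$.

\subsection{The transition profile}

The relevant parameters are
\[
\varepsilon=(\ell/L)^d,\qquad t=\ell^{d/2}\varepsilon^{(p-2)/2}=(\ell/L^\gamma)^{(p-1)d/2}.
\]
For $\lambda>0$ define $w_1,w_2,\beta>0$ and a complex random variable $\xi$ by
\[
w_a=\tfrac12+b_a\lambda,\qquad\coth(\beta/2)=2\sqrt{w_1w_2},\qquad
\xi=\sqrt{\lambda\cosh(\beta/2)}\Big(\frac{\cos\theta}{\sqrt{w_1}}+i\frac{\sin\theta}{\sqrt{w_2}}\Big),
\]
where $\theta$ has law $\mu$. Let $\kappa_r$ be the joint cumulant of $r$ copies of $\xi$ and $p-r$ copies of $\bar\xi$. Evaluating at $\lambda=\lambda(k)$, we define a measure on $\R$,
\begin{equation}\label{measure}
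\m=c_p^d\sum_{r=0}^p\int_{\{\rho>0\}}\frac{|\kappa_r|^2}{r!\,(p-r)!}\,\delta_{(2r-p)\beta}\,\frac{dk}{(2\pi)^d},\qquad c_3=\frac34,\quad c_4=\frac23.
\end{equation}
It is even. It is nonzero, since $\xi$ is an invertible real linear image of $e^{i\theta}$. As $\lambda\to0$ we have $e^{-\beta}\sim\lambda$ and $\xi=O(\lambda^{1/4})$, and therefore $\int\cosh(u/2)\,d\m(u)<\infty$.

Let $\mathcal K$ be the real space of functions $g$ with $g(-u)=\overline{g(u)}$ and $\int\cosh(u/2)|g|^2d\m<\infty$. On the Fock space over $L^2(\m)$ put $\phi(g)=a^*(e^{u/4}g)+a(e^{u/4}g)$. Let $\mathfrak M$ be the von Neumann algebra generated by the $e^{i\phi(g)}$, $g\in\mathcal K$. It describes thermal oscillators in the representation of Araki and Woods \cite{AW}, with one additional classical variable if $\m(\{0\})>0$. The coherent vector with amplitude $te^{u/4}/(2\cosh(u/2))$ gives the state
\begin{equation}\label{psi}
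\psi_t(e^{i\phi(g)})=\exp\Big(-\frac12\int\cosh(u/2)|g|^2d\m+it\int g\,d\m\Big)
\end{equation}
on $\mathfrak M$. We define
\[
\Theta(t)=\|\psi_t-\psi_0\|,\qquad I=\int\frac{d\m(u)}{\cosh(u/2)}>0.
\]

\begin{thm}[Transition profile]\label{profile}
\

{\rm\bf(1)} We have $\|\varrho_N-\sigma_N\|_1\le Ct$ for all $N$ and $\ell\ge1$. As $N,\ell\to\infty$ in any manner,
\[
\|\varrho_N-\sigma_N\|_1=(1+o(1))\,\Theta(t).
\]

{\rm\bf(2)} If $\rho\in C^d$, then {\rm(1)} holds with $\sigma_\infty$ in place of $\sigma_N$. If $\rho\in C^s$ for some $s>\gamma d$, then
\[
\lim_{N\to\infty}\ \sup_{\ell\ge1}\big|\,\|\varrho_N-\sigma_\infty\|_1-\Theta(t)\big|=0.
\]

{\rm\bf(3)} The profile satisfies
\[
2\erf\big(t\sqrt{I/8}\big)\le\Theta(t)\le2\big(1-e^{-It^2/4}\big)^{1/2}.
\]
If $\widehat\mu(n)=0$ for $1\le n\le4$, then $\Theta(t)=2\erf(c_\rho t)$, with $c_\rho$ as in \eqref{uniform}.
\end{thm}

Here and below, $C$ and $c$ denote positive constants that do not depend on $N$ or $\ell$.

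\section{Proofs}

Sections \ref{s1}--\ref{s4} compare $\varrho_N$ with $\sigma:=\sigma_N$, and we assume $1\le\ell\le L$ there. Section \ref{s5} compares $\sigma_N$ with $\sigma_\infty$. The dot product of complex vectors is bilinear.

\subsection{The Gaussian reference state}\label{s1}

The Gram matrix of the $v_j$ is
\[
H_{ij}=\sqrt{\lambda_i\lambda_j}\,P_{ij},\qquad P_{ij}=L^{-d}\int_\Lambda e^{i(k_j-k_i)x}dx.
\]
The real matrix $P$ is an orthogonal projection on $\ell^2(\Z^d)$, as it represents multiplication by $1_\Lambda$ on the torus of side $L$. Its diagonal entries equal $\varepsilon$. Hence $\|H\|\le C$ and $H_{jj}\le C\varepsilon$.

The $v_j$, $j\in J$, are linearly independent, so $H>0$ on $\C^J$. We identify their span with $\C^J$ by $v_j\mapsto H^{1/2}\delta_j$, where $\delta_j$ is the standard basis. Both $\varrho_N$ and $\sigma$ are the vacuum on the orthogonal complement, which we discard. Let $Q=(Q^1,Q^2)$ be the canonical operators, $a(\delta_j)=(Q_j^1+iQ_j^2)/\sqrt2$, and put
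\[
x_j=\big(\sqrt{2/b_1}\cos\theta_j,\ \sqrt{2/b_2}\sin\theta_j\big),\qquad D=(b_1H)^{1/2}\oplus(b_2H)^{1/2}.
\]
If $b_2=0$, then $\sin\theta_j=0$, and we omit the second components of $x$, $Dz$, $y$, $\zeta$, $Y$ and $A$ in all that follows. The $x_j$ are bounded and centered with identity covariance, and for real $z$,
\begin{equation}\label{char}
\langle X_N|e^{iz\cdot Q}|X_N\rangle=e^{-|z|^2/4+ix\cdot Dz},\qquad\Tr(\sigma e^{iz\cdot Q})=e^{-|z|^2/4-|Dz|^2/2}.
\end{equation}

In operator formulas we evaluate functions of $\lambda$ at $H$. Write $\av T=\Tr(\sigma T)$ and $T(\tau)=\sigma^\tau T\sigma^{-\tau}$ for real $\tau$. By \eqref{char}, $Q^a$ has covariance $w_a$ in $\sigma$. Hence $\sigma$ is the Gibbs state proportional to $\exp(-\mathbf a^*\cdot\beta\mathbf a)$, with annihilation operators
\[
\mathbf a=2^{-1/2}\big((w_2/w_1)^{1/4}Q^1+i(w_1/w_2)^{1/4}Q^2\big).
\]
Polynomials in $Q$ and exponentials of linear forms in $Q$ become trace class when multiplied by a positive power of $\sigma$, and the exponential series then converge in trace norm. This justifies the manipulations below.

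Put $\mathbf b^+=\sqrt{2\sinh(\beta/2)}\,\mathbf a^*$ and $\mathbf b^-=\sqrt{2\sinh(\beta/2)}\,\mathbf a$. Their nonzero two point functions are
\begin{equation}\label{twopoint}
\av{\mathbf b_i^\mp(\tau)\mathbf b_j^\pm(\tau')}=\big(e^{\pm(1/2+\tau-\tau')\beta}\big)_{ij}.
\end{equation}
Define $A=A_1\oplus A_2$ and $Y=(Y^1,Y^2)$ by
\[
A_a=\frac{b_a\lambda}{w_a}\cosh(\beta/2),\qquad Y^1=\sqrt{A_1/2}\,(\mathbf b^++\mathbf b^-),\qquad Y^2=i\sqrt{A_2/2}\,(\mathbf b^+-\mathbf b^-).
\]
Equivalently, $Y^a=(A_a\cosh(\beta/2)/w_a)^{1/2}Q^a$. From \eqref{twopoint} we get
\begin{equation}\label{kms}
\av{(y\cdot Y)(y'\cdot Y(\tfrac12))}=y\cdot Ay',\qquad\av{(z\cdot Q)(y\cdot Y(\tfrac12))}=y\cdot Dz.
\end{equation}
The function $A_a/\sqrt\lambda$ extends continuously to $\lambda=0$, and since $w_1,w_2\ge\frac12$,
\begin{equation}\label{Abound}
A_a=\frac{1-(2w_a)^{-1}}{\sqrt{1-(4w_1w_2)^{-1}}}\le\sqrt{1-(2w_a)^{-1}}\le\sqrt{\frac{4\lambda}{1+4\lambda}}.
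\end{equation}

For an entire function $M$ let $\|M\|_A^2=\E|M(\zeta)|^2$, where $\zeta$ is a circular complex Gaussian vector with covariance $A$. The functions of finite norm form Bargmann's Hilbert space \cite{Ba}. In it, point evaluations are continuous and the $e^{y\cdot\zeta}$ with real $y$ span a dense subspace. The mean value property and Jensen's inequality give $\|M\|_A\le\|M\|_{A'}$ when $A\le A'$. Colons denote Wick ordering with respect to $\sigma$, generated by $\wick{e^{y\cdot Y}}=e^{y\cdot Y}/\av{e^{y\cdot Y}}$.

\begin{lem}\label{map}
There is a linear map $\J$ from the Bargmann space to the trace class such that
\begin{equation}\label{J}
\|\J(M)\|_1\le\|M\|_A,\qquad\Tr\big(\J(M)e^{iz\cdot Q}\big)=M(iDz)\av{e^{iz\cdot Q}}.
\end{equation}
For a polynomial $M$, we have $\J(M)=\wick{M(Y(\frac12))}\sigma$.
\end{lem}

\begin{proof}
For real $y$ put $G_y=\sigma^{1/4}\wick{e^{y\cdot Y}}\sigma^{1/4}$. By Wick's theorem and \eqref{kms}, $\Tr G_yG_{y'}=e^{y\cdot Ay'}$. This is also the inner product of $e^{y\cdot\zeta}$ and $e^{y'\cdot\zeta}$. So $e^{y\cdot\zeta}\mapsto G_y$ extends to an isometry $G$ into the Hilbert--Schmidt operators. Set $\J(M)=\sigma^{1/4}G(M)\sigma^{1/4}$. H\"older's inequality gives the norm bound. We have $\J(e^{y\cdot\zeta})=\wick{e^{y\cdot Y(1/2)}}\sigma$, so the identity in \eqref{J} holds for exponentials by \eqref{kms}, and in general by density. Differentiation in $y$ gives the last claim.
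\end{proof}

Let $M_x(\zeta)=e^{\zeta\cdot x-\zeta\cdot\zeta/2}$, which has finite norm because $\|A\|<1$. By \eqref{char} and \eqref{J}, $\J(M_x)=\proj{X_N}$.

\subsection{Decoupling the modes}\label{s2}

\begin{lem}\label{blocks}
There is a partition of $J$ into at most $C\ell^d$ blocks $B$, each of size at most $2^d/\varepsilon$, and a real block diagonal matrix $H'\ge H$ with $\|H'\|\le C$, such that $q_j=(\sqrt{H'})_{jj}$ satisfies
\begin{equation}\label{q}
\sum_{j\in B}q_j^2\le C\varepsilon,\qquad\sum_{j\in B}q_j\le C,\qquad\sum_{j\in B}q_j^{p/2}\le C\varepsilon^{(p-2)/2}.
\end{equation}
\end{lem}

\begin{proof}
Group the $k_j$ by half open cubes of side $2\pi/\ell$ with centers $k_B\in(2\pi/\ell)\Z^d$. This gives the number and size of the blocks. For $j\in B$ write $k_j=k_B+\pi\nu_j/\ell$ with $\nu_j\in[-1,1]^d$. For a multi-index $\alpha$ put
\[
u_{B,\alpha}(j)=\sqrt{\varepsilon\lambda_j}\,\nu_j^\alpha1_B(j),\qquad n_\alpha=(\pi/2)^{|\alpha|}/\alpha!.
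\]
Then $\|u_{B,\alpha}\|_\infty\le C\sqrt\varepsilon$ and $\|u_{B,\alpha}\|\le C$. For $y\in\C^J$, Taylor expansion gives
\[
\sum_jy_jv_j(x)=\sum_\alpha\frac{(i\pi x/\ell)^\alpha}{\alpha!}\sum_B\av{u_{B,\alpha},y}\,\ell^{-d/2}e^{ik_Bx}.
\]
The first factor is bounded by $n_\alpha$ on $\Lambda$, and the functions $\ell^{-d/2}e^{ik_Bx}$ are orthonormal. The triangle and Cauchy--Schwarz inequalities yield
\[
H\le H':=\bigoplus_BH_B,\qquad H_B=e^{\pi d/2}\sum_\alpha n_\alpha\proj{u_{B,\alpha}},
\]
and $\|H_B\|\le C$. Write $H_B=U^*U$ with $U=e^{\pi d/4}\sum_\alpha\sqrt{n_\alpha}\,|\delta_\alpha\rangle\langle u_{B,\alpha}|$, and let $q={\rm diag}(q_j)_{j\in B}$. Then
\[
\sum_{j\in B}q_j^2=\Tr(\sqrt{H_B}\,q)\le\|Uq\|_1\le C\sum_\alpha\sqrt{n_\alpha}\,\|qu_{B,\alpha}\|\le C\sqrt\varepsilon\Big(\sum_{j\in B}q_j^2\Big)^{1/2}.
\]
This is the first bound in \eqref{q}. The others follow by Cauchy--Schwarz.
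\end{proof}

\subsection{Expansion of the phase averaged state}\label{s3}

By the definition of $p$, there is a real homogeneous polynomial $\kappa$ of degree $p$ with
\begin{equation}\label{cumulant}
\log\E e^{\zeta_j\cdot x_j}-\tfrac12\zeta_j\cdot\zeta_j=\kappa(\zeta_j)+O(|\zeta_j|^{p+1})
\end{equation}
for small $\zeta_j\in\C^2$. Put $S_B=\sum_{j\in B}\kappa(\zeta_j)$ and $S=\sum_BS_B$.

\begin{prop}\label{expansion}
Let the $x_j$ be any bounded i.i.d.\ real vectors satisfying \eqref{cumulant}, and let $\varrho=\E\J(M_x)$. There is $\varepsilon_0>0$ such that for $\varepsilon\le\varepsilon_0$, $t\le t_*$ and $n\ge0$,
\[
\Big\|\varrho-\J\Big(\sum_{m=0}^n\frac{S^m}{m!}\Big)\Big\|_1\le C_{n,t_*}\,t\,(\varepsilon^{1/4}+\ell^{-d/2})+\sum_{m>n}\frac{(Ct)^m}{\sqrt{m!}}.
\]
\end{prop}

\begin{proof}
Let $A'$ act as $(4H'/(1+4H'))^{1/2}$ on each component. By \eqref{Abound} and operator monotonicity, $A\le A'$. In this proof $\zeta$ has covariance $A'$, and norms of functions are $L^r$ norms in $\zeta$. The blocks of $\zeta$ are independent, $\|A'\|\le1-c$ and $\E|\zeta_j|^2\le4q_j$.

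\smallskip
{\em Step 1: one block.} Restrict $x$, $\zeta$ and $A'$ to a block $B$. By \eqref{q}, $\Tr A'\le C$, so $\E e^{|\zeta|^2}=\det(1-A')^{-1}\le C$. Define
\[
\mathcal E_B=\{x\cdot A'x\le\varepsilon^{-1/4}\},\qquad M_B=\E_x[M_x\mid\mathcal E_B].
\]
Hoeffding's inequality gives $\E e^{y\cdot x}\le e^{C|y|^2}$ for real $y$. Averaging over a real Gaussian $y$ of covariance $2cA'$, with $c$ small, gives $\E e^{cx\cdot A'x}\le C$. Hence $\PP(\mathcal E_B^c)=O(\varepsilon^\infty)$, meaning that it is bounded by $C_m\varepsilon^m$ for every $m$. We claim that
\begin{equation}\label{oneblock}
M_B=1+S_B+R_B,\qquad\|S_B\|_r\le C_r\varepsilon^{(p-2)/2}\ \ (r<\infty),\qquad\|R_B\|_2\le C\varepsilon^{1/4}\varepsilon^{(p-2)/2}.
\end{equation}
The bound on $S_B$ follows from \eqref{q}. Choose $c_0>0$ so that for $|\zeta_j|\le2c_0$, \eqref{cumulant} holds and its left side has modulus at most $|\zeta_j|^2/6$. Let $\mathcal G=\{\max_{j\in B}|\zeta_j|\le c_0\}$. On $\mathcal G$,
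\[
|\E_xM_x-1-S_B|\le C\Big[\Big(\sum_j|\zeta_j|^p\Big)^2+\sum_j|\zeta_j|^{p+1}\Big]e^{|\zeta|^2/6}.
\]
By H\"older's inequality, the $L^2$ norm of the right side is at most
\[
C\Big(\sum_jq_j^{p/2}\Big)^2+C\sum_jq_j^{(p+1)/2}\le C\varepsilon^{1/4}\varepsilon^{(p-2)/2},
\]
where we used $q_j\le C\sqrt\varepsilon$. Also on $\mathcal G$, we have $\E_xe^{\frac32\Re\zeta\cdot x}\le e^{\frac32|\Re\zeta|^2}$. H\"older's inequality in $x$ gives
\[
\E_x|M_x|\le e^{|\zeta|^2/2},\qquad\E_x\big[1_{\mathcal E_B^c}|M_x|\big]\le\PP(\mathcal E_B^c)^{1/3}e^{|\zeta|^2/2}.
\]
Thus $\|1_{\mathcal G}(M_B-\E_xM_x)\|_2=O(\varepsilon^\infty)$.

It remains to treat $\mathcal G^c$, which has probability at most $C\varepsilon^{-1}e^{-c\varepsilon^{-1/2}}$. Fix $r>2$ so that $r\|A'\|/2$ stays bounded away from one, from below. The real and imaginary parts of $\zeta$ are independent with covariance $A'/2$. So on $\mathcal E_B$,
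\[
\|M_x\|_r^r\le e^{r^2x\cdot A'x/4}\det(1-rA'/2)^{-1/2}\le Ce^{C\varepsilon^{-1/4}}.
\]
It follows that $\|1_{\mathcal G^c}R_B\|_2\le Ce^{C\varepsilon^{-1/4}}\PP(\mathcal G^c)^{1/2-1/r}=O(\varepsilon^\infty)$. This proves \eqref{oneblock}.

\smallskip
{\em Step 2: the product.} Conditioning on all the $\mathcal E_B$ replaces $\varrho$ by $\J(\prod_BM_B)$. The error in trace norm is at most $2\sum_B\PP(\mathcal E_B^c)\le Ct^2\varepsilon$.

The entire functions $S_B$ and $R_B$ vanish at zero, so they have mean zero. When we expand a product over blocks, terms indexed by different sets of blocks are therefore orthogonal. There are at most $(C\ell^d)^m/m!$ sets of $m$ blocks, and \eqref{oneblock} gives
\[
\Big\|\prod_BM_B-\prod_B(1+S_B)\Big\|_2^2\le\varepsilon^{1/2}\sum_{m\ge1}m^2\frac{(Ct^2)^m}{m!}.
\]
Write $\prod_B(1+S_B)=\sum_m\Sigma_m$, with $\Sigma_m$ the elementary symmetric polynomial of degree $m$ in the $S_B$. In the same way, $\|\Sigma_m\|_2^2\le(Ct^2)^m/m!$.

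Finally, $S^m-m!\,\Sigma_m$ is the sum of $S_{B_1}\cdots S_{B_m}$ over the at most $C_m\ell^{d(m-1)}$ tuples with a repetition. By homogeneity in each block, two such products are orthogonal unless their tuples are permutations of each other. Hence $\|S^m-m!\,\Sigma_m\|_2^2\le C_mt^{2m}\ell^{-d}$. Lemma \ref{map} completes the proof.
\end{proof}

\subsection{The limit of the expansion}\label{s4}

In this section $\ell\to\infty$ and $\varepsilon\to0$.

\begin{lem}\label{szego}
If $F_e(\lambda)/\sqrt\lambda$ extends continuously to $[0,\infty)$ for $e=1,\dots,p$, and $F_e(0)=0$, then
\[
t^{-2}\sum_{i,j}\prod_{e=1}^pF_e(H)_{ij}\longrightarrow c_p^d\int\prod_{e=1}^pF_e(\lambda(k))\,\frac{dk}{(2\pi)^d}.
\]
\end{lem}

\begin{proof}
Extend $H$ and $q_j$ by zero outside $J$. All error terms below are uniform in $j$. The weights $P_{ij}^2/\varepsilon$, $i\in\Z^d$, form a product of $d$ probability measures, each equal to $(\ell/L)\,{\rm sinc}^2(\ell hn/2)$ at displacement $n\in\Z$. Their mass on $|k_i-k_j|>\delta$ tends to zero for each $\delta>0$. So for bounded uniformly continuous $g$,
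\begin{equation}\label{fejer}
\sum_i|g(k_i)-g(k_j)|^2P_{ij}^2=o(\varepsilon).
\end{equation}
Let $V={\rm diag}(\sqrt{\lambda_j})$ and $\widetilde H=PV^2P$. By \eqref{fejer}, $\|(\widetilde H-\lambda_j)P\delta_j\|=o(\sqrt\varepsilon)$. Polynomial approximation gives $\|(f(\widetilde H)-f(\lambda_j))P\delta_j\|=o(\sqrt\varepsilon)$ for continuous $f$. If $F=\lambda f$, then $F(H)=VPf(\widetilde H)PV$, and so
\begin{equation}\label{column}
F(H)_{jj}=\varepsilon(F(\lambda_j)+o(1)),\qquad\|F(H)\delta_j-F(\lambda_j)P\delta_j\|=o(\sqrt\varepsilon).
\end{equation}
The second relation also holds when only $F/\sqrt\lambda$ is continuous. To see this, split $F$ into a continuous part vanishing near zero and a part $G$ with $\sup|G|\le\delta$. The first relation applies to $|G|^2$ and gives $\|G(H)\delta_j\|^2\le\varepsilon(\delta^2+o(1))$.

For such $F$ put $\Delta_{ij}=F(H)_{ij}-F(\lambda_j)P_{ij}$, which vanishes for $j\notin J$. The columns of $\Delta$ have norm $o(\sqrt\varepsilon)$. So do its rows, by \eqref{fejer} and the symmetry of $F(H)$. Since $|F|(H)\le C\sqrt H\le C\sqrt{H'}$, we have $|\Delta_{ij}|\le C(\varepsilon+q_i+q_j)$. By \eqref{q},
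\[
\sum_{i,j}|\Delta_{ij}|^p\le o(\varepsilon)\sum_{j\in J}(\varepsilon^{p-2}+q_j^{p-2})=o(L^d\varepsilon^{p-1})=o(t^2).
\]
Also $\sum_i|P_{ij}|^p\le\varepsilon^{p-1}$. H\"older's inequality now allows us to replace each $F_e(H)_{ij}$ by $F_e(\lambda_j)P_{ij}$. For $p\ell<2L$, Fourier inversion on the torus gives
\[
\sum_iP_{ij}^p=L^{-d(p-1)}\,1_\Lambda^{*p}(0)=c_p^d\varepsilon^{p-1}.
\]
The remaining sum over $j$ is a Riemann sum.
\end{proof}

For a polynomial $\Pi$ in one variable, define
\begin{equation}\label{seminorm}
\|\Pi\|_\m=\sup\big\{|\av{\Omega,T\,\Pi(a^*(e^{-u/4}))\Omega}|:T\in\mathfrak M,\ \|T\|\le1\big\}.
\end{equation}

\begin{prop}\label{limit}
For every polynomial $\Pi$, we have $\|\J(\Pi(S/t))\|_1\to\|\Pi\|_\m$.
\end{prop}

\begin{proof}
Fix a continuous $\eta:[0,\infty)\to[0,1]$ vanishing near zero, and let $S_\eta(\zeta)=S(\eta(H)\zeta)$. Let $\m_\eta$ be the measure \eqref{measure} with an extra factor $\eta(\lambda(k))^{2p}$. It has compact support. In Steps 1--3, $\mathcal K$, $\phi$ and $\mathfrak M$ refer to $\m_\eta$. For real $\tau$ put
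\[
Z_N(\tau)=t^{-1}\wick{S_\eta(Y(\tau))},\qquad Z(\tau)=a^*(e^{(1/4-\tau)u})+a(e^{(1/4+\tau)u}).
\]
In both families, taking the formal adjoint replaces $\tau$ by $-\tau$. If $V$ is a formal noncommutative polynomial in the $Z(\tau)$, let $V_N$ be the same polynomial in the $Z_N(\tau)$. By Stone--Weierstrass, the $e^{\tau u}$ span a dense subspace of $L^2(\m_\eta)$. Hence the vectors $V\Omega$ are dense, and the symmetric linear combinations of the $Z(\tau)$ are fields $\phi(g)$ with $g$ ranging over a dense subspace of $\mathcal K$.

\smallskip
{\em Step 1: moments.} We show that
\begin{equation}\label{moments}
\av{V_N}\longrightarrow\av{\Omega,V\Omega}.
\end{equation}
By Wick's theorem, a moment of order $v$ is a fixed finite linear combination of sums
\[
t^{-v}\sum_{j_1,\dots,j_v}\ \prod_{e=\{n,n'\}}F_e(H)_{j_nj_{n'}}.
\]
Each product runs over the edges of a $p$-regular multigraph on $v$ vertices without loops. By \eqref{twopoint}, the $F_e$ are fixed continuous functions vanishing near zero. The sum factorizes over connected components.

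Write $F_e(H)=H^{1/2}f_e(H)H^{1/2}$, with $\|f_e(H)\|$ bounded. A component is then a complete contraction of copies of the tensor $\mathsf t=t^{-1}\sum_j(H^{1/2}\delta_j)^{\otimes p}$, with bounded matrices on the edges. The Hilbert norm of $\mathsf t$ is bounded, by Lemma \ref{szego}. Regard $\mathsf t$ as an operator from $r$ factors to $p-r$ factors, where $0<r<p$. Its operator norm is at most
\[
t^{-1}\|H^{\circ r}\|^{1/2}\|H^{\circ(p-r)}\|^{1/2}\le Ct^{-1}\varepsilon^{(p-2)/2}=C\ell^{-d/2}.
\]
Here $H^{\circ r}$ is the entrywise power, and we used Schur's bound $\|H\circ G\|\le\max_jH_{jj}\,\|G\|$.

A component with at least three vertices has two vertices joined by exactly $r$ edges, with $0<r<p$. Contracting them gives a tensor of Hilbert norm $O(\ell^{-d/2})$. Now attach the other vertices one at a time. By Cauchy--Schwarz, each step costs a bounded factor. So such components tend to zero, and only pairings of the vertices survive.

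For a pair, Lemma \ref{szego} reduces the computation to one oscillator, with $H$ replaced by the number $\lambda(k)$. In that case $x\cdot Y=\xi\mathbf b^++\bar\xi\mathbf b^-$, so that
\[
\wick{\kappa(Y)}=\sum_{r=0}^p\frac{\kappa_r}{r!\,(p-r)!}\wick{(\mathbf b^+)^r(\mathbf b^-)^{p-r}}.
\]
With \eqref{twopoint} we obtain
\[
\av{Z_N(\tau)Z_N(\tau')}\longrightarrow\int e^{(1/2+\tau-\tau')u}d\m_\eta=\av{\Omega,Z(\tau)Z(\tau')\Omega},
\]
which proves \eqref{moments}.

Let $U$ be the normally ordered version of $\Pi(Z(\frac12))$. It is a polynomial in $Z(\frac12)$, and $U\Omega=\Pi(a^*(e^{-u/4}))\Omega$. Let $\widetilde U_N=\wick{\Pi(S_\eta/t)(Y(\frac12))}$. The graph expansion also applies to moments involving $\widetilde U_N$, with edges inside a Wick ordered group of vertices forbidden. The surviving pairings are exactly those in Wick's formula for $U$. So the four terms in the expansion of $\|(\widetilde U_N-U_N)\sigma^{1/2}\|_2^2$ cancel in the limit. By Lemma \ref{map},
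\begin{equation}\label{replace}
\|\J(\Pi(S_\eta/t))-U_N\sigma\|_1\longrightarrow0.
\end{equation}

\smallskip
{\em Step 2: upper bound.} Choose contractions $T_N$ with $\av{T_NU_N}=\|U_N\sigma\|_1$, and take limits along any free ultrafilter. By \eqref{moments} and Cauchy--Schwarz, the formula
\[
\av{V\Omega,TV'\Omega}=\lim\av{V_N^*T_NV_N'}
\]
defines a contraction $T$. We show that $T\in\mathfrak M$. Put
\[
Z'(\tau)=a^*(e^{(1/4-\tau)u})+a(e^{(\tau-3/4)u}).
\]
Its formal adjoint is $Z'(1-\tau)$. Since $\m_\eta$ is even, it commutes with all $Z(\tau')$, and thus $Z'(\tau)V\Omega=VZ(\tau)\Omega$. The identity $Z_N(\tau)\sigma=\sigma Z_N(\tau-1)$ and cyclicity of the trace give
\[
\av{V\Omega,TZ'(\tau)V'\Omega}=\av{Z'(1-\tau)V\Omega,TV'\Omega}.
\]
Apply this repeatedly to a symmetric linear combination of the $Z'(\tau)$, and sum the exponential series, which converges on finite particle vectors. By density, $T$ commutes with $W(e^{-u/4}g)$ for all $g\in\mathcal K$.

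Araki's duality theorem \cite{Ar} states that for a closed real subspace of the one particle space, the commutant of its Weyl operators is generated by the Weyl operators of its symplectic complement. The space $\mathcal K$ is the fixed space of a conjugation, so it equals its own symplectic complement. The complement of $e^{u/4}\mathcal K$ is therefore $e^{-u/4}\mathcal K$. Thus $T$ commutes with $\mathfrak M'$, so $T\in\mathfrak M$. We conclude that $\limsup\|U_N\sigma\|_1\le\|\Pi\|_{\m_\eta}$.

\smallskip
{\em Step 3: lower bound.} Say that a bounded sequence $T_N$ {\em follows} a bounded operator $T$ if, for each polynomial $V$ and each $\delta>0$, there is a polynomial $V'$ with
\[
\|(TV-V')\Omega\|<\delta,\qquad\limsup\|(T_NV_N-V_N')\sigma^{1/2}\|_2<\delta.
\]
This relation is preserved by linear combinations, products and norm limits that are uniform in $N$. By \eqref{moments}, it implies $\av{T_NU_N}\to\av{\Omega,TU\Omega}$.

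Let $\phi$ be a formally symmetric linear combination of the $Z(\tau)$. The operator $\phi_N$ is symmetric on the finite particle vectors of $\mathbf a$ and leaves them invariant. Since $\phi_N\oplus(-\phi_N)$ has equal deficiency indices, it has a self-adjoint extension $\widetilde\phi_N$. Let $T_N$ be the compression of $e^{i\widetilde\phi_N}$ to the first summand. Taylor's formula gives
\[
\Big\|\Big(T_N-\sum_{m<n}\frac{(i\phi_N)^m}{m!}\Big)V_N\sigma^{1/2}\Big\|_2\le\frac{\|\phi_N^nV_N\sigma^{1/2}\|_2}{n!}\longrightarrow\frac{\|\phi^nV\Omega\|}{n!},
\]
and the last quantity vanishes as $n\to\infty$. So $T_N$ follows $e^{i\phi}$, and likewise $T_N^*$ follows $e^{-i\phi}$.

By Kaplansky's density theorem, the supremum defining $\|\Pi\|_{\m_\eta}$ may be restricted to contractions $T$ that are finite linear combinations of such $e^{i\phi}$. For such a $T$ we have a sequence $T_N$ following $T$, with $T_N^*$ following $T^*$. Let $f(r)=\min(1,r^{-1/2})$. By polynomial approximation, the contractions $T_Nf(T_N^*T_N)$ follow $Tf(T^*T)=T$. Hence $\liminf\|U_N\sigma\|_1\ge\|\Pi\|_{\m_\eta}$. Together with \eqref{replace} and Step 2, this shows
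\[
\|\J(\Pi(S_\eta/t))\|_1\longrightarrow\|\Pi\|_{\m_\eta}.
\]

\smallskip
{\em Step 4: removing the cutoff.} Let $\eta\uparrow1$ on $(0,\infty)$. The Bargmann inner product of $S_{\eta_1}$ and $S_{\eta_2}$, for $\eta_1,\eta_2\in\{1,\eta\}$, is a fixed linear combination of the sums in Lemma \ref{szego}, with each $F_e$ of the form $\eta_1\eta_2A_a$. Therefore $\|S/t\|_A$ is bounded and
\[
\limsup t^{-2}\|S-S_\eta\|_A^2\le C\int_{\{\rho>0\}}\big(1-\eta(\lambda(k))^p\big)^2dk,
\]
which vanishes as $\eta\uparrow1$. On Gaussian polynomials of bounded degree, all $L^r$ norms with $r<\infty$ are equivalent, with constants independent of the dimension \cite[Chapter 5]{Ja}. So $\limsup\|\Pi(S/t)-\Pi(S_\eta/t)\|_A$ also vanishes as $\eta\uparrow1$.

Next write $\m_\eta=\vartheta^2\m$, with $\vartheta\ge0$ even. Multiplication by $\vartheta$ identifies the algebra of $\m_\eta$ with the tensor factor of the algebra of $\m$ belonging to $\{\vartheta>0\}$. Hence $\|\Pi\|_{\m_\eta}$ is given by \eqref{seminorm} with $\vartheta e^{-u/4}$ in place of $e^{-u/4}$. Since $\vartheta e^{-u/4}\to e^{-u/4}$ in $L^2(\m)$, we get $\|\Pi\|_{\m_\eta}\to\|\Pi\|_\m$. The bound in \eqref{J} finishes the proof.
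\end{proof}

\subsection{The discretization error}\label{s5}

\begin{lem}\label{grid}
We have $\|\sigma_N-\sigma_\infty\|_1\le3\|K_N-K_\infty\|_1$. If $\rho\in C^s$ and $\ell\le L/4$, then $\|K_N-K_\infty\|_1\le C\ell^dL^{-s}$.
\end{lem}

\begin{proof}
Split $|X\rangle=\Psi_++\Psi_-$ into its even and odd parts, and let $y=\|X\|^2$. Then
\[
\|\Psi_-\|^2=e^{-y}\sinh y\le y,\qquad\|\Psi_+-\Omega\|^2=(1-e^{-y/2})^2+\tfrac12(1-e^{-y})^2\le y^2.
\]
The average of the projections on $|{\pm X}\rangle$ is $\proj{\Psi_+}+\proj{\Psi_-}$, which is thus within $3y$ of $\proj\Omega$. Hence $\|\sigma[\Delta]-\sigma[0]\|_1\le3\Tr\Delta$ for $\Delta\ge0$. An independent random displacement contracts the trace norm, so $\|\sigma[K+\Delta]-\sigma[K]\|_1\le3\Tr\Delta$. The first claim follows from $K_N+\Delta_-=K_\infty+\Delta_+$, where $\Delta_\pm=(K_N-K_\infty)_\pm$.

Choose a Schwartz function $\varphi$ whose Fourier transform equals one on $[-\pi/2,\pi/2]^d$ and is supported in $[-\pi,\pi]^d$. Put $\varphi_h=h^{-d}\varphi(\cdot/h)$ and
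\[
r(k)=\sum_jh^d\rho(k_j)\varphi_h(k-k_j)-\int\rho(k')\varphi_h(k-k')\,dk'.
\]
Since $\widehat\varphi_h=1$ on $\Lambda-\Lambda$, comparison of kernels gives $K_N-K_\infty=\int r(k)\proj{e_k}\,dk$. Its trace norm is at most $\ell^d\|r\|_{L^1}$. By Poisson summation, the expression for $r(k)$ vanishes when $\rho$ is replaced by a polynomial. Subtracting the Taylor polynomial of $\rho$ at $k$ gives $|r(k)|\le Ch^s$. At distance $\delta\ge1$ from the support of $\rho$, the decay of $\varphi$ gives $|r(k)|\le Ch^s\delta^{-d-1}$. So $\|r\|_{L^1}\le CL^{-s}$.
\end{proof}

\subsection{Proof of Theorem \ref{profile}}

We begin with (3). For $g=1/\cosh(u/2)$, the field $\phi(g)$ is normal in the state $\psi_t$, with mean $tI$ and variance $I$. Measuring it gives the lower bound. The coherent amplitude defining $\psi_t$ has squared norm $It^2/4$, and the distance between the two vector states gives the upper bound. Suppose $\widehat\mu(n)=0$ for $1\le n\le4$. Then $\xi=(\lambda/(1+\lambda))^{1/4}e^{i\theta}$, and the only nonzero $\kappa_r$ is $\kappa_2=-\lambda/(1+\lambda)$. Thus $\m=8c_\rho^2\delta_0$. The algebra $\mathfrak M$ is generated by one field, so the lower bound is attained.

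For (1), Proposition \ref{expansion} with $n=0$ gives the bound $Ct$ when $t\le1$ and $\varepsilon\le\varepsilon_0$. In all other cases $t\ge c$, and the bound is trivial.

For the asymptotics we may pass to subsequences and assume $t\to t_0\in[0,\infty]$. Suppose first that $t_0<\infty$, so that $\varepsilon\to0$. By \eqref{psi},
\begin{equation}\label{series}
\psi_t(T)=\sum_{m\ge0}\frac{t^m}{m!}\av{\Omega,T\,a^*(e^{-u/4})^m\Omega}
\end{equation}
for Weyl operators, and hence on $\mathfrak M$. The $m$th term has norm at most $(Ct)^m/\sqrt{m!}$. Let $\Pi_n(z)=\sum_{m=1}^nt_0^{m-1}z^m/m!$. By \eqref{series} and Propositions \ref{expansion} and \ref{limit}, both
\[
\limsup\big|t^{-1}\Theta(t)-\|\Pi_n\|_\m\big|\qquad\text{and}\qquad\limsup\big|t^{-1}\|\varrho_N-\sigma_N\|_1-\|\Pi_n\|_\m\big|
\]
vanish as $n\to\infty$. By (3), $\Theta(t)/t$ is bounded below for bounded $t$, and the claim follows.

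If $t_0=\infty$, fix $t_*>0$ and shrink the cube until $t=t_*$. Its side still tends to infinity. Monotonicity gives $\liminf\|\varrho_N-\sigma_N\|_1\ge\Theta(t_*)$, and $\Theta(t_*)\to2$ as $t_*\to\infty$. This proves (1).

For (2) we use Lemma \ref{grid}. If $\rho\in C^d$ and $\ell\le L/4$, then $\|\sigma_N-\sigma_\infty\|_1\le C\varepsilon\le Ct\ell^{-d/2}$. If $\rho\in C^s$ with $s>\gamma d$ and $t$ is bounded, then $\|\sigma_N-\sigma_\infty\|_1=O(L^{\gamma d-s})\to0$. So both claims follow from (1) when $t$ is bounded; for the second one, note that bounded $\ell$ forces $t\to0$. The case $t\to\infty$ follows by shrinking the cube as before.\hfill$\Box$

\subsection{Proof of Theorem \ref{range}}

{\bf(1)} Suppose $\ell\ne o(L^\gamma)$. After passing to a subsequence and shrinking the cubes, we may assume that $t>0$ is constant. For a state with functional $E(f)$, consider its convolution square in the sense of \cite{CH}, with functional $E(f/\sqrt2)^2$. It is obtained from two copies of the state by a unitary and a partial trace. The centered Gaussian state $\sigma_\infty$ is fixed by this operation. So the convolution square $\varrho_N'$ of $\varrho_N$ satisfies
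\[
\|\varrho_N-\varrho_N'\|_1\le3\|\varrho_N-\sigma_\infty\|_1.
\]
The state $\varrho_N'$ arises on replacing $x_j$ by $(x_j+x_j')/\sqrt2$, with $x'$ an independent copy of $x$. This replaces $S$ by $2^{1-p/2}S$. Apply Proposition \ref{expansion} to both states, then Proposition \ref{limit} and \eqref{series}, and let $n\to\infty$. The result is
\[
\|\varrho_N-\varrho_N'\|_1\longrightarrow\|\psi_t-\psi_{2^{1-p/2}t}\|>0.
\]
Hence $\|\varrho_N-\sigma_\infty\|_1$ does not tend to zero.

\medskip
{\bf(2)} Theorem \ref{profile} and Lemma \ref{grid} give $\|\varrho_N-\sigma_\infty\|_1\le Ct+C(\ell/L^\gamma)^d\to0$. For fixed $\ell$ and continuous $\rho$ the distance also tends to zero, because $K_N$ is a Riemann sum for the continuous trace class valued integrand defining $K_\infty$. The same conclusions hold for the density $r\rho$, for every integer $r\ge1$.

The map $|\sqrt rX\rangle\mapsto|X\rangle^{\otimes r}$ preserves inner products, so it extends to an isometry $V$. If $\|T\|\le1$ and $z=\langle X|T|X\rangle$, then $z^m\bar z^{r-m}$ is the expectation in $|\sqrt rX\rangle$ of the contraction $V^*(T^{\otimes m}\otimes(T^*)^{\otimes(r-m)})V$. Thus each mixed moment of $E_{N,\omega}(T)$ differs from that of $E_\omega(T)$ by $o(1)$, uniformly in $T$. These variables lie in the closed unit disc. There, the $1$-Lipschitz functions vanishing at zero form a compact set in the supremum norm, so finitely many polynomials in $z,\bar z$ approximate all of them to any given accuracy. Hence $D_N(\ell)\to0$.

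\medskip
{\bf(3)} Choose $s/d<\gamma'<\gamma$. Take disjoint balls $U_n\subset(-R,R)^d$ with centers $z_n$ and radii $r_n=c2^{-n}$. Put $N_n=2^{n^2}$ and $h_n=2R/N_n$. Let $g\ge0$ be smooth, supported in the unit ball and equal to one on the ball of radius $1/2$. With $k^{(1)}$ the first coordinate of $k$, set
\[
\rho(k)=\sum_nh_n^s\,g\Big(\frac{k-z_n}{r_n}\Big)\sin^2\Big(\frac{\pi(k^{(1)}+R)}{h_n}\Big).
\]
The terms have disjoint supports, and their derivatives of order $m$ are $O(h_n^{s-m})$. So $\rho\in C^s$.

Take $N=N_n$ and $\ell=L^{\gamma'}$. Then $\rho$ vanishes at every grid point in $U_n$. Let $U_n'$ be the concentric ball of radius $r_n/4$. Let $f\ne0$ be smooth, even and supported in $[-1/2,1/2]^d$, with $0\le f\le1$. The operator
\[
G=f(x/\ell)\,1_{U_n'}(-i\nabla)\,f(x/\ell)
\]
on $L^2(\Lambda)$ preserves $\mathfrak h$ and satisfies $0\le G\le1$. Moreover,
\[
\av{e_k,Ge_k}=(2\pi)^{-d}\ell^{2d}\int_{U_n'}|\widehat f(\ell(k'-k))|^2dk'.
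\]
The decay of $\widehat f$ gives $\Tr GK_N\le C_m\ell^d(\ell r_n)^{-m}$ for every $m$, so $\Tr GK_N\to0$. On the other hand, $\ell h_n\to0$ and $\ell r_n\to\infty$. Restricting the integration to $|k-k'|\le c/\ell$ gives $\Tr GK_\infty\ge c\ell^dr_n^dh_n^s\to\infty$.

The second quantization $T=\Gamma(1-G)$ satisfies $0\le T\le1$ and $\langle X|T|X\rangle=e^{-\av{X,GX}}$. Since $b_1\ge1$, we obtain
\[
\Tr\varrho_NT\ge1-\Tr GK_N\to1,\qquad\Tr\sigma_\infty T\le\E e^{-\av{X^1,GX^1}/2}\le(1+\Tr GK_\infty)^{-1/2}\to0,
\]
where $X^1$ has covariance $K_\infty$. Thus $\|\varrho_N-\sigma_\infty\|_1\to2$ along $N_n$.\hfill$\Box$

\end{document}
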